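\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\var}{\mathsf{vars}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{Splitting FC Atoms in Linear Time,\\ and the Complexity of Higher Arities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model checking for a conjunctive query over word equations is tractable if the equations can be split into short ones that form an acyclic query. Freydenberger and Thompson decide in time $\bigO(|\varphi|^8)$ whether a query $\varphi$ can be split in this way into binary equations. We give an algorithm with the optimal running time $\bigO(|\varphi|)$. It is based on a characterization of the acyclic patterns by conjugates of Christoffel words.

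We then consider right-hand sides of length at most $k$, for which only a sufficient condition on single patterns was known. We solve the problem exactly, for all queries and all $k$, in time $f(k)\,|\varphi|^{k+3}$. If $k$ is part of the input, the problem is $\mathsf{NP}$-complete and $\mathsf{W}[1]$-hard, and under the Exponential Time Hypothesis the exponent cannot be lowered to $o(k)$.
\end{abstract}

\section{Introduction}
Rule-based information extraction treats a text as a database. The logic $\mathsf{FC}$ of Freydenberger and Peterfreund~\cite{FP} supports this view: its variables range over the factors of the text, and its atoms are word equations $x\doteq\alpha$. With regular constraints, its existential positive fragment captures the core spanners of Fagin, Kimelfeld, Reiss, and Vansummeren~\cite{FKRV}. This paper concerns the cost of recognizing the conjunctive queries of this logic that can be evaluated as acyclic queries.

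\subsection{Background}
Acyclic relational queries can be evaluated efficiently~\cite{Yan,BDG}. This does not carry over to $\mathsf{FC}$ directly, since a single long equation can have exponentially many solutions. Freydenberger and Thompson~\cite{FT} therefore bracket each right-hand side and introduce a variable for each bracket. The result is called a \emph{decomposition}. There are exponentially many decompositions, and the task is to find an acyclic one.

Their main theorem, which is also the main result of Chapter~4 of Thompson's thesis~\cite{Tho}, solves this task for binary brackets in time $\bigO(|\varphi|^8)$. For a single pattern $\alpha$, the bound is $\bigO(|\alpha|^7)$. The thesis suggests that the exponent can be lowered. It also introduces brackets with up to $k$ children, and decomposes the so-called $k$-ary local patterns in polynomial time. Locality is sufficient for a decomposition to be acyclic, but it is not necessary when $k\ge3$~\cite[Section~4.3]{Tho}.

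\subsection{Contributions of This Paper}
Call a query \emph{$k$-acyclic} if it has an acyclic decomposition whose brackets have at most $k$ children. Our main results are as follows.
\begin{itemize}
\item $2$-acyclicity can be decided in time $\bigO(|\varphi|)$ (Theorem~\ref{thm:linear}).
\item For every $k\ge2$, $k$-acyclicity can be decided in time $f(k)\,|\varphi|^{k+3}$, where $f$ is computable (Theorem~\ref{thm:kary}).
\item If $k$ is part of the input, then $k$-acyclicity is $\mathsf{NP}$-complete and $\mathsf{W}[1]$-hard. It has no algorithm with running time $f(k)\,|\varphi|^{o(k)}$, unless the Exponential Time Hypothesis (ETH) fails (Theorem~\ref{thm:hard}).
\end{itemize}
Both algorithms return an acyclic decomposition if there is one. The first relies on a description of the acyclic patterns (Theorem~\ref{thm:char}), which shows that they can be parsed greedily.

\subsection{Related Literature}
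\paragraph{Acyclic queries.}
The closest work is~\cite{FT,Tho}, and we know of no later improvement of its bounds. We reuse three of its ideas: the case distinction in Lemma~\ref{lem:cases}, the binary case of Lemma~\ref{lem:local}, and the shape $y^i\beta y^j$ in Lemma~\ref{lem:cover}. We prove each in the form that we need. Dynamic programming over small separators, used in Section~\ref{sec:dp}, is familiar from treewidth~\cite{ACP} and hypertree width~\cite{GLS}. In our setting, the hypergraph has to be found along with the tree. For other tractable classes, see the survey on patterns by Manea and Schmid~\cite{MS} and the work on $\mathsf{FC}$-Datalog by Bell, Day, and Freydenberger~\cite{BDF}.

\paragraph{Combinatorics on words.}
Christoffel words, Sturmian morphisms, and their recognition by desubstitution are classical; see~\cite{BLRS,KR}. We claim no novelty for Lemma~\ref{lem:C}. Our lower bound passes through a problem of generating given words from few factors. N\'eraud~\cite{Ner} proved hardness for a problem of this kind, and Mika and Szyku{\l}a~\cite{MSz} use the star of a finite set of words to encode computations.

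\section{Preliminaries}
\paragraph{Words.}
Let $|w|_y$ be the number of occurrences of $y$ in $w$. A \emph{run} is a maximal non-empty block of equal letters. The words $uv$ and $vu$ are \emph{conjugate}. Every non-empty word is a power of a unique \emph{primitive} word (one that is not a proper power), called its \emph{primitive root}. Primitive roots can be computed in linear time, and two non-empty words commute if and only if their primitive roots agree~\cite{Lot}. A \emph{pattern} is a non-empty word of variables, and $\var(\cdot)$ denotes the set of variables that occur.

\paragraph{Queries.}
A \emph{query} is an $\mathsf{FC[REG]}$ conjunctive query. Its body is a conjunction of equations $\eta_i=(x_i\doteq\alpha_i)$ and of regular constraints on single variables. The symbol $\mathfrak u$ stands for the input text and counts as a constant.

As in~\cite{FT,Tho}, queries are \emph{normalized} before they are decomposed: the $\alpha_i$ are distinct patterns, and $\alpha_i$ contains neither $x_i$ nor $\mathfrak u$. The rewriting in~\cite[Section~4.2]{Tho} that achieves this consists of linear scans and a search for equal right-hand sides, which radix sort performs in linear time. We assume throughout that queries are normalized.

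A \emph{join tree} for a set of atoms is a tree on these atoms in which, for each variable, the atoms that contain it are connected. The set is \emph{acyclic} if it has a join tree. Unary atoms do not affect acyclicity, so we ignore the regular constraints. A \emph{weak join tree} of a query is a join tree for the equations $\eta_i$ themselves. By Tarjan and Yannakakis~\cite{TY}, we can find a join tree, or learn that there is none, in linear time.

\begin{definition}
Let $k\ge2$. A \emph{$k$-ary bracketing} is a variable or a \emph{bracket} $(\tilde\alpha_1\cdots\tilde\alpha_j)$, where $2\le j\le k$ and the \emph{children} $\tilde\alpha_i$ are $k$-ary bracketings. It \emph{spells} the pattern that remains when the parentheses are erased.

Let the bracket $\tilde\alpha$ spell $\alpha$. We name $\tilde\alpha$ by $x$, each variable of $\alpha$ by itself, and each distinct bracket inside $\tilde\alpha$ by a new \emph{introduced} variable. Equal brackets have the same name. The \emph{decomposition} of $x\doteq\alpha$ along $\tilde\alpha$ has one atom $z\doteq y_1\cdots y_j$ for each distinct bracket, where $z$ names the bracket and $y_1,\dots,y_j$ name its children. This atom \emph{defines} $z$, and the atom that defines $x$ is the \emph{root atom}. If $|\alpha|=1$, the equation is its own decomposition.
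\end{definition}

The \emph{value} $\val(z)$ is the pattern spelled by the bracketing that $z$ names. Equivalently, a decomposition is a straight-line program for $\alpha$ in which every rule is reachable from $x$, and the right-hand sides are distinct and have lengths between $2$ and $k$.

A $k$-ary decomposition of a query consists of a $k$-ary decomposition of each equation, with disjoint sets of introduced variables. The query is \emph{$k$-acyclic} if some such decomposition is acyclic. The acyclic queries of~\cite{FT,Tho} are the $2$-acyclic ones.

\begin{lemma}\label{lem:orient}
Root a join tree for a decomposition of $x\doteq\alpha$ at the root atom. Then the left-hand side of every other atom occurs in the right-hand side of its parent.
\end{lemma}
\begin{proof}
Let $\chi$ define $z\neq x$. Choose $x=z_0,z_1,\dots,z_m=z$ such that $z_{j+1}$ occurs in the right-hand side of the atom $\chi_j$ that defines $z_j$. For $j<m$, the value of $z_j$ is longer than that of $z$, so $z_j$ does not occur in $\chi$. Hence, for $1\le j<m$, the path from $\chi_{j-1}$ to $\chi_j$ avoids $\chi$. It follows that $\chi_{m-1}$ is not in the subtree of $\chi$. Both atoms contain $z$, and therefore so does the parent of $\chi$. Only $\chi$ has $z$ on its left-hand side.
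\end{proof}

\paragraph{Computational model.}
As in~\cite{Tho}, we use a unit-cost random access machine with logarithmic word size. The size $|\varphi|$ is the number of symbols of $\varphi$. Variables are machine words, which we renumber by radix sort.

\section{Acyclic Pattern Decomposition}
In this section, all bracketings are binary. A bracketing is \emph{acyclic} if its decomposition is, and a pattern is \emph{acyclic} if some acyclic bracketing spells it. Single variables are acyclic.

\subsection{Characterizing Acyclic Patterns}
A \emph{base pair} is a pair of acyclic bracketings that are equal or have no common variable.

\begin{lemma}\label{lem:cases}
The bracket $(\tilde\beta\,\tilde\gamma)$ is acyclic if and only if
\begin{enumerate}
\item[(a)] $\tilde\beta$ and $\tilde\gamma$ form a base pair, or
\item[(b)] one of them is acyclic and has the other as a child.
\end{enumerate}
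\end{lemma}
\begin{proof}
\emph{If direction.} In case (a), take a join tree for each distinct bracket among $\tilde\beta,\tilde\gamma$, and link its root atom to the new root atom. In case (b), do so only for the longer one.

\emph{Only if direction.} By symmetry, assume that $\tilde\beta$ is at least as long as $\tilde\gamma$. If $\tilde\beta$ is a variable, then (a) holds. Otherwise, root a join tree at the root atom. By Lemma~\ref{lem:orient}, there is a branch that starts with the atom of $\tilde\beta$, and at most one other branch, which starts with the atom of $\tilde\gamma$. Each branch contains only atoms of the bracketing with which it starts. Let $z$ name $\tilde\gamma$.

Suppose that there is one branch. Then it is a join tree for $\tilde\beta$. If $z$ occurs in it, then $z$ occurs in its top atom, so $\tilde\gamma$ is $\tilde\beta$ or a child of $\tilde\beta$. If not, then $\tilde\gamma$ is a variable that does not occur in $\tilde\beta$.

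Suppose that there are two branches. The name of $\tilde\beta$ does not occur in the second, so they can share only $z$. If they do, then $z$ occurs in the atom of $\tilde\beta$. Moving the second branch below this atom gives a join tree for $\tilde\beta$, and (b) holds. If they share nothing, then each branch defines all of its introduced variables. They are then join trees for $\tilde\beta$ and $\tilde\gamma$, and (a) holds.
\end{proof}

Iterating case (b) leads to a familiar set of binary words.

\begin{definition}
The \emph{elementary morphisms} of $\{\la,\lb\}^*$ are
\[\lambda_\la\colon\lb\mapsto\la\lb,\qquad \rho_\la\colon\lb\mapsto\lb\la,\qquad \lambda_\lb\colon\la\mapsto\lb\la,\qquad \rho_\lb\colon\la\mapsto\la\lb,\]
where the other letter is fixed. Let $\C$ be the smallest set that contains $\la$ and $\lb$ and is closed under these morphisms. We write $v(\beta,\gamma)$ for the image of $v$ under $\la\mapsto\beta$, $\lb\mapsto\gamma$.
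\end{definition}

The words of $\C$ are the conjugates of Christoffel words~\cite{BLRS}, but we use only the definition. Note that $\C$ contains every $\la^i\lb\la^j$ and is closed under exchanging the letters.

A \emph{step} takes a pair of bracketings $\tilde\beta,\tilde\gamma$ and replaces one of the two by $(\tilde\beta\,\tilde\gamma)$ or $(\tilde\gamma\,\tilde\beta)$.

\begin{lemma}\label{lem:steps}
A bracket is acyclic if and only if it is the last bracket created by a non-empty sequence of steps from a base pair. If the base pair spells $\beta$ and $\gamma$, then these brackets spell exactly the patterns $v(\beta,\gamma)$ with $v\in\C$ and $|v|\ge2$.
\end{lemma}
\begin{proof}
The first bracket of a sequence is acyclic by Lemma~\ref{lem:cases}(a), and the later ones by (b). Conversely, a bracket of type (a) needs one step. For type (b), say that $\tilde\beta$ has the child $\tilde\gamma$. By induction, some sequence ends by creating $\tilde\beta$. Let its last step keep $\tilde\gamma$, and add one more step.

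For the second claim, the current pair spells the images of $h(\la)$ and $h(\lb)$ under $\la\mapsto\beta$, $\lb\mapsto\gamma$, where $h$ is initially the identity. The four possible steps replace $h$ by $h\circ\mu$ for the four elementary morphisms $\mu$.
\end{proof}

Since $v(\beta,\beta)=\beta^{|v|}$, we obtain the following.

\begin{theorem}\label{thm:char}
A pattern is acyclic if and only if it is
\begin{enumerate}
\item a variable,
\item a power $\beta^m$, where $m\ge2$ and $\beta$ is acyclic, or
\item of the form $v(\beta,\gamma)$, where $v\in\C$, $|v|\ge2$, and $\beta$ and $\gamma$ are acyclic patterns with no common variable.
\end{enumerate}
\end{theorem}

To parse patterns greedily, we need some properties of $\C$.

\begin{lemma}\label{lem:C}
Let $v\in\C$.
\begin{enumerate}
\item We have $\gcd(|v|_\la,|v|_\lb)=1$.
\item If $v=\mu(w)$ for an elementary morphism $\mu$, then $w\in\C$.
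\item If $|v|_\lb\ge2$, then the lengths of the runs of $\la$ in $v$ have greatest common divisor $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elementary morphisms preserve the gcd in (1). For the other claims, note that each word of $\C$ other than a letter is the image of a shorter word of $\C$ under an elementary morphism.

We first show that $\C$ is closed under conjugation. Every word $w$ satisfies $\la\,\rho_\la(w)=\lambda_\la(w)\,\la$, so $\lambda_\la(w)$ and $\rho_\la(w)$ are conjugate. A rotation of $\lambda_\la(w)$ starts either at the beginning of the image of a letter or in the middle of an image $\la\lb$. It then equals $\lambda_\la(w')$ or $\rho_\la(w')$, respectively, for a conjugate $w'$ of $w$. Closure follows by symmetry and induction.

For (2), let $\mu\in\{\lambda_\la,\rho_\la\}$. If $w$ contains no $\lb$, then $w=v$. Otherwise, $|v|_\la\ge|v|_\lb\ge1$, and equality implies $w=\lb$ by (1). If the inequality is strict, then $v=\nu(w')$ with $w'\in\C$ and necessarily $\nu\in\{\lambda_\la,\rho_\la\}$. As cyclic words, both $w$ and $w'$ arise from $v$ by deleting the $\la$ in front of each $\lb$. Thus they are conjugate, and $w\in\C$.

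For (3), a \emph{gap} is the number of letters $\la$ between two cyclically consecutive letters $\lb$. Each gap is a sum of run lengths, so it suffices to find two gaps that differ by one. The morphisms $\lambda_\la$ and $\rho_\la$ increase every gap by one, and for them induction applies. In an image under $\lambda_\lb$ or $\rho_\lb$, every gap is $0$ or $1$. By (1), the gaps are not all equal.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $\alpha'$ and $\delta$ be patterns with no common variable, and let $\alpha$ arise from $\alpha'$ by substituting $\delta$ for some $z\in\var(\alpha')$. Then $\alpha$ is acyclic if and only if $\alpha'$ and $\delta$ are. In that case, substituting any acyclic bracketing of $\delta$ into any acyclic bracketing of $\alpha'$ gives an acyclic bracketing of $\alpha$.
\end{lemma}
\begin{proof}
\emph{If direction.} We may assume that $|\alpha'|,|\delta|\ge2$. Name the bracketing of $\delta$ by $z$. The two decompositions share only $z$, so we can link their join trees at two atoms that contain $z$.

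\emph{Only if direction.} We prove three closure properties by induction along Theorem~\ref{thm:char}.

(i) \emph{Erasing a variable from an acyclic pattern leaves an acyclic pattern or the empty word.} This is clear for variables and powers. If $\beta$ or $\gamma$ disappears from $v(\beta,\gamma)$, then a power of the other remains. Otherwise, the form $v(\cdot,\cdot)$ is preserved.

(ii) \emph{The primitive root of an acyclic pattern is acyclic.} It suffices to show that $v(\beta,\gamma)$ in case~3 is primitive. Suppose that it is an $m$-th power. As a cyclic word, it is then invariant under a rotation of order $m$. This rotation permutes the maximal factors over $\var(\beta)$ in orbits of size $m$. These factors are powers of $\beta$, so $m$ divides $|v|_\la$. Likewise, $m$ divides $|v|_\lb$, and so $m=1$.

(iii) \emph{If $d$ divides the length of every run of $y$ in an acyclic pattern, then dividing these lengths by $d$ leaves an acyclic pattern.} This is clear if the pattern is a power of $y$ or does not contain $y$. Otherwise, it is $\beta^m$ or, by symmetry, $v(\beta,\gamma)$ with $y\in\var(\beta)$. If $\beta$ is not a power of $y$, then every run length of $y$ in $\beta$ is also one in the whole pattern, and we apply induction to $\beta$. This leaves $v(y^p,\gamma)$. If $|v|_\lb=1$, the result has the form $y^i\gamma y^j$. If $|v|_\lb\ge2$, then $d$ divides $p$ by Lemma~\ref{lem:C}(3), and the result is $v(y^{p/d},\gamma)$. Both are acyclic.

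Now let $\alpha$ be acyclic. Erasing all variables outside $\delta$ leaves a power of $\delta$. By (i) and (ii), the primitive root of $\delta$ is acyclic, and hence so is $\delta$. If we instead erase all variables of $\delta$ except for one variable $y$, we get $\alpha'$ with $y^{|\delta|_y}$ in place of $z$. By (i) and (iii), $\alpha'$ is acyclic.
\end{proof}

\subsection{Acyclic Pattern Algorithm}
We start with patterns that have two variables.

\begin{lemma}\label{lem:two}
Let $\delta$ be a primitive pattern with exactly two variables $y,y'$. Write $\delta=v(y^p,y'^q)$, where $p$ and $q$ are the gcds of the run lengths of $y$ and of $y'$. Then $\delta$ is acyclic if and only if $v\in\C$. In time $\bigO(|\delta|)$, we can decide this and construct an acyclic decomposition if one exists.
\end{lemma}
\begin{proof}
If $v\in\C$, then Theorem~\ref{thm:char} applies. If $\delta$ is acyclic, then so is $v(y,y')$ by Lemma~\ref{lem:subst}. This pattern is primitive, so it equals $w(y^{p'},y'^{q'})$ with $w\in\C$. The choice of $p$ and $q$ gives $p'=q'=1$, and so $v=w$.

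To test whether $v\in\C$, we store $v$ as a list of runs. Accept if $v$ is a letter, and reject if it is a proper power of a letter. Otherwise, say that $|v|_\la\ge|v|_\lb\ge1$. If every $\lb$ is preceded by $\la$, or every $\lb$ is followed by $\la$, then undo $\lambda_\la$ or $\rho_\la$, respectively, and repeat. This is correct by Lemma~\ref{lem:C}(2). If neither holds, then $v$ is not an image under an elementary morphism, and we reject.

There are at most $2|v|_\lb+1$ runs. A round therefore takes time $\bigO(|v|_\lb)$, and it deletes $|v|_\lb$ letters. The total time is linear. Each round gives one step of Lemma~\ref{lem:steps}, and hence one atom. The powers $y^p$ and $y'^q$ need $p+q-2$ further atoms.
\end{proof}

\begin{definition}
Let $y\neq y'$ be variables of $\alpha$. The \emph{blocks} of $\{y,y'\}$ are the maximal non-empty factors of $\alpha$ over $\{y,y'\}$. The pair is \emph{contractible} if all of its blocks have the same primitive root $\delta$. To \emph{contract} the pair, we replace each block $\delta^m$ by $z^m$, where $z$ is a new variable.
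\end{definition}

Every acyclic pattern with at least two variables has a contractible pair. Indeed, in Theorem~\ref{thm:char}, a contractible pair of $\beta$ or $\gamma$ stays contractible, and a pattern with exactly two variables is a single block.

\begin{example}
In $xyx\,t\,xyx\,t\,xyx\,xyx\,t$, the pair $\{x,y\}$ is contractible with root $xyx$. Contracting it gives $ztztzzt$. Both $\mathtt{aba}$ and $\mathtt{ababaab}$ are in $\C$, so the pattern is acyclic. The pattern $xyxtx$ has no contractible pair, so it is not acyclic.
\end{example}

\begin{theorem}\label{thm:pattern}
In time $\bigO(|\alpha|)$, we can decide whether a pattern $\alpha$ is acyclic and, if so, construct an acyclic decomposition.
\end{theorem}
\begin{proof}
We contract pairs for as long as possible, and test each root $\delta$ with Lemma~\ref{lem:two}. We accept if all roots are acyclic and only one variable remains.

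\emph{Correctness.} By Lemma~\ref{lem:subst}, a pattern is acyclic if and only if both the root and the contracted pattern are. A pattern without contractible pairs is acyclic if and only if it has one variable. Lemma~\ref{lem:subst} also combines the decompositions of the roots and of the final power into a decomposition of $\alpha$.

\emph{Finding pairs.} We store the pattern as a doubly linked list of runs. Each variable $y$ has a list of its runs, their number $r_y$, and a pointer to the first one. If $\{y,y'\}$ is contractible, then the first runs of $y$ and $y'$ are adjacent. Thus $y$ has at most two possible partners, which we find in constant time.

A partner $y'$ can be tested in time $\bigO(r_y)$. In a contractible pair, each run of $y'$ is next to a run of $y$, so the test fails at once if $r_{y'}>2r_y$. Otherwise, we collect the blocks, which have at most $3r_y$ runs in total. We choose a block $b_0$ with the fewest runs, and check $b_0b=bb_0$ for each block $b$ by comparing lists of runs.

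We keep a stack that initially holds all variables. We pop a variable, skip it if it no longer occurs, and otherwise test its partners. If a test succeeds, we contract the pair and push the new variable. A contraction changes neither the runs of the other variables nor the blocks of any pair of them. Therefore, every contractible pair always has a member on the stack, and no such pair remains when the stack is empty.

\emph{Complexity.} Suppose that a contracted pair has $\ell$ occurrences in total. Computing and testing $\delta$ and updating the lists takes time $\bigO(\ell)$. Since $|\delta|\ge2$, the pattern loses at least $\ell/2$ symbols, so the numbers $\ell$ add up to at most $2|\alpha|$. Each variable is popped once, at a cost proportional to its number of runs. The original variables have at most $|\alpha|$ runs in total, and a new variable has at most $\ell/2$. Hence the total time is $\bigO(|\alpha|)$.
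\end{proof}

\section{FC-CQ Decomposition}
We now move from patterns to queries. A decomposition \emph{covers} a set of variables if one of its atoms contains the whole set. It covers a family of sets if it covers each member. The following reduction works for every arity.

\begin{lemma}\label{lem:local}
A $k$-acyclic query has a weak join tree. Given any weak join tree of a query $\varphi$, let $\D_i$ consist of the sets $\var(\eta_i)\cap\var(\eta_j)$ for the neighbours $\eta_j$ of $\eta_i$. Then $\varphi$ is $k$-acyclic if and only if each $\eta_i$ has an acyclic $k$-ary decomposition that covers $\D_i$. Any such decompositions together form an acyclic decomposition of $\varphi$.
\end{lemma}
\begin{proof}
Let $T$ be a join tree for the union of decompositions $\Psi_i$ of the $\eta_i$. The atoms of $\Psi_i$ are connected through introduced variables, and these occur only in $\Psi_i$. Thus $\Psi_i$ induces a subtree $T_i$, which is a join tree for $\Psi_i$. Contracting each $T_i$ gives a weak join tree. For all $j\neq i$, the node of $T_i$ that is closest to $T_j$ contains $\var(\eta_i)\cap\var(\eta_j)$.

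Conversely, take a join tree for each $\Psi_i$. For each edge $\{\eta_i,\eta_j\}$ of the weak join tree, link an atom of $\Psi_i$ and an atom of $\Psi_j$ that both contain $\var(\eta_i)\cap\var(\eta_j)$. The result is a join tree.
\end{proof}

\begin{lemma}\label{lem:cover}
Given an equation $x\doteq\alpha$ and a family $\D$ of sets of its variables, we can find an acyclic binary decomposition that covers $\D$, or determine that there is none, in linear time.
\end{lemma}
\begin{proof}
If $|\alpha|\le2$, the equation covers every set. Otherwise, each atom contains an introduced variable, so we reject if a set has more than two elements. Sets with at most one element are always covered. The remaining sets are \emph{inner pairs} $\{y,y'\}\subseteq\var(\alpha)$ and \emph{root pairs} $\{x,y\}$. An inner pair is covered exactly if $(y\,y')$ or $(y'\,y)$ is a bracket.

\emph{Case 1: there is no root pair.} We claim that, for $\alpha$ of any length, the required bracketing exists if and only if
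\begin{enumerate}
\item $\alpha$ is acyclic,
\item distinct pairs of $\D$ are disjoint, and
\item each $\{y,y'\}\in\D$ is contractible, with root $v(y,y')$ for some $v\in\C$.
\end{enumerate}
We prove necessity by induction, using the base pair from Lemma~\ref{lem:steps}. If both members of the base pair are variables, then they form the only pair that can be covered, and $\alpha=v(y,y')$ with $v\in\C$. This word is primitive by Lemma~\ref{lem:C}(1). Otherwise, no step creates a bracket of two variables, so each pair is covered within a member of the base pair. The members are equal or have no common variable, and $\alpha$ is a product of their patterns. Hence conditions 2 and 3 pass from the members to $\alpha$.

For sufficiency, contract all pairs of $\D$. The result is acyclic by Lemma~\ref{lem:subst}. Bracket each root $v(y,y')$ by steps from the base pair $y,y'$. The first step covers $\{y,y'\}$. Then substitute these bracketings back by Lemma~\ref{lem:subst}. As the pairs are disjoint, the tests and the construction take linear time by Lemma~\ref{lem:two} and Theorem~\ref{thm:pattern}.

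\emph{Case 2: there is a root pair $\{x,y\}$.} It is covered exactly if $y$ is a child of the outermost bracket. As $|\alpha|\ge3$, we reject if there is another root pair. If $\alpha$ is a power of $y$, we bracket it from left to right.

Otherwise, we apply Lemma~\ref{lem:cases} repeatedly. The sibling of $y$ is acyclic, and it either avoids $y$ or again has $y$ as a child. Thus $\alpha=y^i\beta y^j$ with $i+j\ge1$ and $y\notin\var(\beta)$, and the bracketing adds the occurrences of $y$ one by one to an acyclic bracketing of $\beta$. Conversely, every such bracketing is acyclic and covers $\{x,y\}$. It covers an inner pair that contains $y$ exactly if $|\beta|=1$. The other inner pairs must be covered within $\beta$, which is Case~1.
\end{proof}

\begin{theorem}\label{thm:linear}
In time $\bigO(|\varphi|)$, we can decide whether a query $\varphi$ is $2$-acyclic and, if so, construct an acyclic binary decomposition and a join tree for it.
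\end{theorem}
\begin{proof}
Compute a weak join tree by~\cite{TY}, and reject if there is none. Root the tree. For each equation, mark its variables and scan its children to find the shared variables. Each edge is charged to its lower end, so the families $\D_i$ are computed in linear time and have linear total size. Apply Lemma~\ref{lem:cover} to each equation. By Lemma~\ref{lem:local}, the query is $2$-acyclic if and only if all of these calls succeed, and their outputs then form an acyclic decomposition. A second use of~\cite{TY} gives the join tree.
\end{proof}

\section{$k$-ary Decompositions}
For $k\ge3$, two siblings can share variables through a third one, and Lemma~\ref{lem:cases} has no direct analogue. We first give an algorithm that builds the join tree from the leaves upwards. We then show that, under ETH, the exponent of any algorithm must grow linearly with $k$.

\subsection{An Algorithm for Every Arity}\label{sec:dp}
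Fix an equation $x\doteq\alpha$ with $n:=|\alpha|\ge2$, and let $X:=\var(\alpha)$. Fix a family $\D$ of subsets of $X\cup\{x\}$. Each $y\in X$ has the value $y$.

\begin{definition}
A \emph{fragment} is a rooted join tree of atoms $z\doteq y_1\cdots y_j$ with $2\le j\le k$, where $z$ is an introduced variable and each $y_i$ is introduced or in $X$. Each introduced variable has a value, which is a factor of $\alpha$ of length at least two, and the values satisfy all atoms. The fragment has a \emph{boundary} $B$, which is a set of variables of the top atom that includes its left-hand side. We require that
\begin{enumerate}
\item the left-hand side of each atom below the top occurs in the right-hand side of its parent,
\item the left-hand sides are distinct, and so are the right-hand sides, and
\item every introduced variable outside $B$ is defined in the fragment.
\end{enumerate}
\end{definition}

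A fragment is \emph{complete} if $B=\{z\}$ and $\val(z)=\alpha$. By Lemma~\ref{lem:orient}, after renaming $z$ to $x$, the complete fragments are exactly the rooted join trees of $k$-ary decompositions of $x\doteq\alpha$. The subtree at any atom below the top is again a fragment, whose boundary consists of the variables that it shares with the parent. We call it a \emph{subfragment}.

The \emph{type} of a fragment records the following, up to renaming of introduced variables:
\begin{itemize}
\item the boundary $B$, its values, and which of its members the top atom defines,
\item the set $D$ of members of $B$ that are defined in the fragment,
\item the set $R$ of right-hand sides in the fragment that are words over $B$, and
\item the set $I$ of members of $X\setminus B$ that occur in the fragment.
\end{itemize}
There are exponentially many candidates for $I$. The key observation is that only one of them matters. A type is \emph{tame} if $I$ consists of exactly those $y\in X\setminus B$ with this property: among the members of $B$ whose value contains $y$, one with a shortest value belongs to $D$. A type is \emph{admissible} if no set in $\D$ meets both $I$ and the complement of $I\cup B$.

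\begin{lemma}\label{lem:tame}
A complete fragment and all of its subfragments have tame types. It covers $\D$ if and only if all of its subfragments have admissible types.
\end{lemma}
\begin{proof}
A complete fragment has $D=B$ and $I=X$, so it is tame. Consider a subfragment $F$ and $y\in X\setminus B$. All values in $F$ are factors of the value that its top atom defines. So if no value of $B$ contains $y$, then $y\notin I$.

Otherwise, let $s\in B$ have a shortest value that contains $y$. Choose $s=s_0,s_1,\dots,s_m=y$ such that $s_{j+1}$ occurs in the right-hand side of the atom that defines $s_j$. By minimality, none of $s_1,\dots,s_m$ is in $B$. Each of them therefore occurs only inside $F$ or only outside $F$. It follows that the atoms defining $s_0,\dots,s_{m-1}$ lie on the same side as the occurrences of $y$. Thus $y\in I$ if and only if $s\in D$.

For the second claim, the atoms that contain a variable form a subtree. Two such subtrees are disjoint exactly if some subfragment contains one and avoids the other. Hence admissibility says that, for each set in $\D$, the subtrees of its members intersect pairwise. Pairwise intersecting subtrees of a tree have a common node.
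\end{proof}

\begin{theorem}\label{thm:kary}
There is a computable function $f$ such that, given $\varphi$ and $k\ge2$, we can decide in time $f(k)\,|\varphi|^{k+3}$ whether $\varphi$ is $k$-acyclic and, if so, construct an acyclic $k$-ary decomposition.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, it suffices to treat one equation and one family $\D$.

\emph{Combining fragments.} Consider an atom $z\doteq y_1\cdots y_j$ with values that satisfy it, and a boundary $B$ for it. Let $Y:=\{y_1,\dots,y_j\}$. Let $F_1,\dots,F_m$ be fragments with data $B_i,D_i,R_i,I_i$, where $B_i\subseteq Y$ and the values agree. We allow $m=0$. Rename the introduced variables outside the boundaries to distinct new ones, and place the $F_i$ below the atom. The result is a fragment in which each $F_i$ is a subfragment with boundary $B_i$ if and only if
\begin{enumerate}
\item $Y,I_1,\dots,I_m$ are pairwise disjoint,
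\item $D_1,\dots,D_m$ are pairwise disjoint, and so are $\{y_1\cdots y_j\},R_1,\dots,R_m$, and
\item each introduced variable of $Y\setminus B$ lies in some $D_i$.
\end{enumerate}
Condition 1 gives the join tree property and the stated boundaries. It implies that different parts share only boundary variables. Given this, condition 2 says that no left-hand side or right-hand side is repeated. Condition 3 is the last requirement on fragments. Each $D_i$ is non-empty, so $m\le k$. The new type has
\[D=B\cap\Bigl(\{z\}\cup\bigcup_iD_i\Bigr),\quad R=B^+\cap\Bigl(\{y_1\cdots y_j\}\cup\bigcup_iR_i\Bigr),\quad I=\bigl((Y\cap X)\setminus B\bigr)\cup\bigcup_iI_i.\]
The conditions and the new type depend on the $F_i$ only through their types.

\emph{Algorithm.} We fill a table of tame types. In order of increasing length, consider each factor of $\alpha$ and each way to cut it into between $2$ and $k$ non-empty parts. A part of length one is named by its variable. The other parts are named by introduced variables in all ways such that equal names have equal values. This gives an atom.

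For each such atom, try every boundary $B$ and every list of at most $k$ admissible types from the table with boundaries in $Y$. If conditions 1 to 3 hold and the new type is tame, enter it in the table, along with one way of obtaining it. Accept if the type of a complete fragment is entered.

\emph{Correctness.} By induction, every entry is the type of a fragment whose subfragments are all admissible, and we can reconstruct this fragment. By Lemma~\ref{lem:tame}, a complete one covers $\D$. Conversely, suppose that a complete fragment covers $\D$. Its subfragments are tame and admissible by Lemma~\ref{lem:tame}. By induction on the length of the value defined at the top, their types are entered, and then so is its own.

\emph{Complexity.} There are at most $(n+1)^{k+1}$ ways to choose and cut a factor. After this choice, all values are fixed, and each $I_i$ is determined by tameness. The number of remaining choices is thus bounded by a computable function of $k$. With the table stored as a search tree, each choice takes time $\bigO(|\varphi|^2)$, up to a factor that depends on $k$. Summing over all equations gives the bound.
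\end{proof}

An atom of a $k$-ary decomposition has $\bigO(|w|^{k+1})$ solutions on a text $w$. Together with~\cite{Yan,BDG}, Theorem~\ref{thm:kary} therefore gives polynomial-time model checking and polynomial-delay enumeration for all $k$-acyclic queries, for each fixed $k$. No decomposition has to be supplied.

\subsection{Lower Bounds}
We reduce from the problem of deciding whether a graph on the vertices $1,\dots,n$ has a clique of size $\kappa\ge2$. This problem is $\mathsf{NP}$-complete, and it is $\mathsf{W}[1]$-hard for the parameter $\kappa$~\cite{DF}. Under ETH, it cannot be solved in time $f(\kappa)\,n^{o(\kappa)}$ for any computable $f$~\cite{CHKX}.

We first translate cliques into a problem about cutting patterns. Let $N:=n+1$. The \emph{tokens} are the variables $\#$ and $L_i,O_i,R_i$ for $1\le i\le\kappa$. Let $\Gamma$ consist of the tokens and one more variable $e$. For tokens $t_1,\dots,t_m$ with $m\ge1$, and for \emph{states} $q,q'\in\{0,\dots,4\}$, let
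\[\tr{q,\,t_1\cdots t_m,\,q'}:=e^{4-q}\,t_1\,e^4\,t_2\cdots e^4\,t_m\,e^{q'}.\]
We regard this pattern as a transition from $q$ to $q'$ that reads $t_1\cdots t_m$. Counting occurrences of $e$ shows that a factorization of $\tr{q,u,q'}$ into transitions is the same as a path from $q$ to $q'$ that reads $u$.

\paragraph{Segments.}
The \emph{long segments} are $W_i:=\tr{4,L_iO_i^NR_i,0}$. The \emph{short segments} are
\[\tr{1,t,1},\quad\tr{3,t,3},\quad\tr{2,O_i,2},\quad\tr{1,\#,4},\quad\tr{1,\#,2},\quad\tr{2,\#,3},\quad\tr{0,\#,3},\]
for all tokens $t$ and all $i$. There are $g:=8\kappa+6$ segments in total. A \emph{dictionary} is a set of patterns obtained from the segments by at most $\kappa$ operations. An operation either makes one cut within a segment or adds an arbitrary pattern. A segment that is cut is replaced by its non-empty pieces.

\paragraph{Tests.}
We express the existence of a clique by clauses over unknowns $v_1,\dots,v_\kappa\in\{0,\dots,N\}$. For all $i<j$ and all $s,t\in\{0,\dots,N\}$ such that $\{s,t\}$ is not an edge, take the clause
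\[(v_i\le s-1)\lor(v_i\ge s+1)\lor(v_j\le t-1)\lor(v_j\ge t+1),\]
and omit the literals whose bound is $-1$ or $N+1$. The solutions are exactly the lists of $\kappa$ pairwise adjacent vertices.

Encode $v_i\le s$ by $L_iO_i^s$, and $v_i\ge s$ by $O_i^{N-s}R_i$. A clause whose literals have the codes $u_1,\dots,u_m$ gives the \emph{test} $\tr{1,\#u_1\#\cdots\#u_m\#,3}$. For each $i$, we add the tests $\tr{4,L_iO_i^N,2}$ and $\tr{2,O_i^NR_i,0}$. A dictionary is \emph{good} if every test is a product of its members.

\begin{lemma}\label{lem:dict}
There is a good dictionary if and only if there is a clique of size $\kappa$. If $v_1,\dots,v_\kappa$ is a clique, then we get a good dictionary by cutting each $W_i$ into
\[P_i:=\tr{4,L_iO_i^{v_i},2}\quad\text{and}\quad Q_i:=\tr{2,O_i^{N-v_i}R_i,0}.\]
\end{lemma}
\begin{proof}
\emph{If direction.} The two additional tests for $i$ are products of $P_i$, $Q_i$, and $\tr{2,O_i,2}$. For a clause, stay in state $1$ until the $\#$ in front of a true literal. If this literal is $v_i\le s$, continue with $\tr{1,\#,4}\,P_i\,\tr{2,O_i,2}^{s-v_i}\tr{2,\#,3}$. If it is $v_i\ge s$, continue with $\tr{1,\#,2}\tr{2,O_i,2}^{v_i-s}\,Q_i\,\tr{0,\#,3}$. Then stay in state $3$.

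\emph{Only if direction.} The additional tests require a member that begins with $L_i$ and contains no $R_j$, and a member that ends with $R_i$ and contains no $L_j$. These $2\kappa$ members are distinct, and none of them is an uncut segment. An added pattern supplies at most one of them, and so does a short segment that is cut. A long segment that is cut supplies at most two. Therefore, each $W_i$ is cut exactly once, and there are no other operations.

The pieces of $W_i$ are $\tr{4,L_iO_i^{v_i},q_i}$ and $\tr{q_i,O_i^{N-v_i}R_i,0}$, for some $v_i\in\{0,\dots,N\}$ and some state $q_i$. Hence the factorization of a clause test is a path from state $1$ to state $3$.

Suppose that this path uses only short segments. None of these leaves state $4$, so the path passes through state $2$. It then reads two tokens $\#$ with only tokens $O_j$ between them. This is impossible, as every code contains some $L_j$ or $R_j$.

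Thus the path uses a piece of some $W_i$, and $L_iO_i^{v_i}$ or $O_i^{N-v_i}R_i$ is a factor of the code of a literal. This literal is true. All clauses are satisfied, so $v_1,\dots,v_\kappa$ is a clique.
\end{proof}

We now build a query that forces one bracket to hold a dictionary. The tests are placed below this bracket, and the variables of $\Gamma$ are forced into the root atom.

\begin{theorem}\label{thm:hard}
Given $\varphi$ and $k$, deciding whether $\varphi$ is $k$-acyclic is $\mathsf{NP}$-complete, and it is $\mathsf{W}[1]$-hard for the parameter $k$. Under ETH, it cannot be decided in time $f(k)\,|\varphi|^{o(k)}$ for any computable $f$. This holds even for queries with four equations and no regular constraints.
\end{theorem}
\begin{proof}
For membership in $\mathsf{NP}$, guess the bracketings and test acyclicity.

\emph{Defining the query.} Let $G_1,\dots,G_g$ be the segments, and let $T_1,\dots,T_h$ be the tests. Let $\gamma$ list each variable of $\Gamma$ once. With new variables $c_j,m_j,m'_j$, define
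\begin{align*}
\Phi&:=G_1\cdots G_g,\qquad \Omega:=c_0T_1c_1\cdots T_hc_h,\qquad M:=|\Omega|,\\
\beta&:=m'_0\;\Phi^{M+1}\,\Omega\;m'_1\cdots m'_{g+1},\\
\alpha&:=\gamma\,\Phi\;m_0G_1m_1\cdots G_gm_g\;\beta\;m_{g+1}.
\end{align*}
Let $k:=2g+\kappa+3=17\kappa+15$, and let $\varphi$ be the Boolean query with the body
\[(x\doteq\alpha)\land(x\doteq\gamma)\land(x_1\doteq m_0\cdots m_{g+1})\land(x_2\doteq m'_0\cdots m'_{g+1}).\]
The construction takes polynomial time, and $k$ is linear in $\kappa$. It remains to show that $\varphi$ is $k$-acyclic if and only if there is a clique of size $\kappa$.

The star with centre $x\doteq\alpha$ is a weak join tree. The other three right-hand sides have length at most $k$, so they need not be split. By Lemma~\ref{lem:local}, $\varphi$ is $k$-acyclic if and only if $x\doteq\alpha$ has an acyclic $k$-ary decomposition that covers
\[\{x\}\cup\Gamma,\qquad\{m_0,\dots,m_{g+1}\},\qquad\text{and}\qquad\{m'_0,\dots,m'_{g+1}\}.\]

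\emph{If direction.} Take a clique and the dictionary from Lemma~\ref{lem:dict}. Name its $g+\kappa$ members by new variables. Let $\pi_j$ be the word of one or two names that spells $G_j$, and let $\pi:=\pi_1\cdots\pi_g$. As the dictionary is good, $\Omega$ is spelled by a word $d_1\cdots d_M$, where each $d_j$ is a name, a variable $c_i$, or empty. With $z_0$ read as the empty word, take the atoms
\begin{align*}
x&\doteq\gamma\,\pi\,z, & z&\doteq m_0\pi_1m_1\cdots\pi_gm_g\,z'\,m_{g+1},\\
z'&\doteq m'_0\,\pi\,z_M\,m'_1\cdots m'_{g+1}, & z_j&\doteq\pi\,z_{j-1}\,d_j\quad(1\le j\le M).
\end{align*}
They derive $\alpha$ from the dictionary and cover the three sets. Their right-hand sides have lengths $g+4\kappa+3$, $k$, $k$, and at most $g+\kappa+2$. Arrange them in a path in the order $x,z,z',z_M,\dots,z_1$. Each of these atoms contains all names, and only the root atom contains variables of $\Gamma$.

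We define the name of each short segment by one atom, whose right-hand side is the segment. The names $p_i$ and $q_i$ of $P_i$ and $Q_i$ are defined by the chains
\begin{align*}
p_i&\doteq L_i\,y_{i,v_i-1}\,e^4O_ie^2, & y_{i,j}&\doteq y_{i,j-1}\,e^4O_i &&(1\le j<v_i),\\
q_i&\doteq e^2O_ie^4\,y'_{i,N-v_i-1}\,R_i, & y'_{i,j}&\doteq O_ie^4\,y'_{i,j-1} &&(1\le j<N-v_i),
\end{align*}
where $y_{i,0}$ and $y'_{i,0}$ are read as the empty word. Here we use $1\le v_i<N$.

Attach each single atom, and each chain as a path starting with $p_i$ or $q_i$, to the root atom. The root atom contains $\Gamma$ and all names, and each atom of a chain contains $e$ and $O_i$. Hence we have a join tree. All right-hand sides are distinct and have lengths between $2$ and $k$, so the atoms form a $k$-ary decomposition.

\emph{Only if direction.} Take an acyclic decomposition that covers the three sets. Each $m_j$ and each $m'_j$ occurs once in $\alpha$. So there is a unique bracket $A$ that has all $m_j$ as children, and a unique bracket $A'$ that has all $m'_j$ as children.

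If $A=A'$, this bracket has at least $2(g+2)+g>k$ children, because each segment needs one. Thus $A\ne A'$. The child of $A$ that contains $m'_0$ lies within $\beta$ and contains $A'$. As $A'$ spans all of $\beta$, this child is $A'$, and it spells $\beta$.

Apart from $A'$ and the $m_j$, the bracket $A$ has at most $k-(g+3)=g+\kappa$ children. They spell the pieces of $G_1,\dots,G_g$, and possibly further factors to the left of $m_0$. Their patterns therefore form a dictionary. We show that it is good.

Let $\chi$ and $\chi'$ be the atoms of $A$ and $A'$, and root a join tree at the root atom. The name of $A'$ occurs only in $\chi$ and $\chi'$, so $\chi$ is the parent of $\chi'$ by Lemma~\ref{lem:orient}. Let $F$ be the subtree at $\chi'$. A variable of $F$ that does not occur in $\chi$ occurs only in $F$. Such a variable is not in $\Gamma$, because the root atom contains $\Gamma$. If it is introduced, then it is defined in $F$.

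Start with the right-hand side of $\chi'$, and expand introduced variables that do not occur in $\chi$ for as long as possible. This uses only atoms of $F$. It writes $\beta$ as a product of variables $c_j$ and $m'_j$ and of values of variables of $\chi$. These values are proper factors of $\beta$, so they are members of the dictionary. No member contains any $c_j$. Each test lies between two of the $c_j$, and is thus a product of members. By Lemma~\ref{lem:dict}, there is a clique of size $\kappa$.
\end{proof}

\section{Conclusions}
Binary acyclic decompositions can be found in linear time, which is optimal. For every fixed arity $k$, acyclic decompositions can be found in polynomial time, and under ETH the best possible exponent grows linearly with $k$. In particular, unless $\mathsf{FPT}=\mathsf{W}[1]$, the binary algorithm has no extension with running time $f(k)\,|\varphi|$.

Two questions remain open. Our lower bound uses three additional equations to control the bracketing, and we do not know whether it holds for a single pattern. It also says nothing about any particular small arity, such as whether $3$-acyclicity can be decided in linear time.

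\end{document}
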